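\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Strictly nonzero integer-valued charges]{A short proof that Cantor cubes carry strictly nonzero integer-valued charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kopparty and Bhaskara Rao proved that, for every set $Y$, the algebra of clopen subsets of $\{0,1\}^Y$ carries a permutation-invariant, integer-valued, finitely additive measure that vanishes only on the empty set. We prove the full quantitative form of their theorem in under a page, using only the binomial theorem and Lagrange interpolation. The proof lowers their growth factor $2^{(100k)^{10}}$ to $11^k$. In a separate section we show that the best possible factor has order exactly $4^k$, which answers a question of theirs.
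\end{abstract}

\maketitle

\section{Introduction}

Let $\B(2^Y)$ be the Boolean algebra of clopen subsets of $\{0,1\}^Y$, that is, of sets that depend on finitely many coordinates. A \emph{charge} is a finitely additive map $\mu\colon\B(2^Y)\to\Z$. It is \emph{strictly nonzero} if $\mu(U)\neq0$ whenever $U\ne\emptyset$. It is \emph{permutation-invariant} if it is unchanged by permutations of the coordinates.

\subsection*{Previous results}
G\"obel and Bhaskara Rao \cite{GB} showed that every countable Boolean algebra has a strictly nonzero integer-valued charge. They asked whether $\B(2^Y)$ has one for every $Y$. Kopparty and Bhaskara Rao \cite{KB} proved that it does. Their main theorem \cite[Theorem 3.1]{KB} is part (a) below, with $f(k)=2^{(100k)^{10}}$. It implies their Theorems 1.1 and 1.2, both of which are contained in part (b). Theirs is the only earlier proof that I know of.

\begin{theorem}\label{main}
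\textup{(a)} Let $f(k)=11^k$. Let $p_0,p_1,\dots$ be integers such that
\begin{equation}\label{growth}
p_0\ne0,\qquad |p_k|>f(k)\sum_{i<k}|p_i|\quad\text{for all }k\ge1,
\end{equation}
and put $h(m,n)=\sum_{i=0}^n(-1)^i\binom ni p_{m+i}$. Then for every $t\ge0$ and all integers $w_0,\dots,w_t$, not all zero, with $0\le w_j\le\binom tj$,
\[
\sum_{j=0}^t w_j\,h(j,t-j)\ne0 .
\]

\textup{(b)} For every set $Y$, the algebra $\B(2^Y)$ has a permutation-invariant strictly nonzero integer-valued charge.
\end{theorem}

\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}, which uses no result of \cite{GB} or \cite{KB}. Since $11^k<2^{(100k)^{10}}$, it gives the theorem of \cite{KB} at full strength. Section~\ref{compare} compares the two proofs.

Kopparty and Bhaskara Rao also asked how small $f$ can be. Section~\ref{sharp}, which is not needed for Theorem~\ref{main}, answers this up to a constant factor: $f(k)=4^k$ suffices, and $f(k)\ge 4^k/64$ is necessary for every $k\ge3$.

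\section{The proof}\label{proof}

\begin{proof}[Proof of \textup{(a)}]
Let $L\colon\R[x]\to\R$ be the linear map with $L(x^k)=p_k$. Then $h(m,n)=L\bigl(x^m(1-x)^n\bigr)$, so we must show that $L(P)\neq0$, where
\begin{equation}\label{P}
P(x)=\sum_{j=0}^t w_j\,x^j(1-x)^{t-j}.
\end{equation}
The conditions on the $w_j$ give $P(1/2)>0$ and
\[
0\le P(x)\le\bigl(x+(1-x)\bigr)^t=1\qquad\text{for }0\le x\le1 .
\]
Write $P=b_0+b_1x+\dots+b_sx^s$, with $b_k\in\Z$ and $b_s\ne0$. If $s=0$, then $L(P)=b_0p_0\ne0$. If $s\ge1$, Lagrange interpolation gives
\[
P(x)=\sum_{j=0}^s P(j/s)\prod_{\substack{0\le i\le s\\ i\ne j}}\frac{sx-i}{j-i}.
\]
Here $|P(j/s)|\le1$, and the absolute values of the two coefficients of $sx-i$ sum to at most $2s$. Multiplying out, we get, for every $k$,
\[
|b_k|\le\sum_{j=0}^s\frac{(2s)^s}{j!\,(s-j)!}=\frac{(4s)^s}{s!}\le(4e)^s<11^s .
\]
Since $|b_s|\ge1$, it follows from \eqref{growth} that
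\[
|L(P)|=\Bigl|\sum_{k=0}^s b_kp_k\Bigr|\ge|p_s|-11^s\sum_{k<s}|p_k|>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Fix integers satisfying \eqref{growth}, for example $p_k=12^{k^2}$. A clopen set $U$ is specified by a set of $0$--$1$ patterns on some $t$ coordinates. Let $w_j\le\binom tj$ be the number of these patterns with exactly $j$ zeros, and let $P_U\in\Z[x]$ be the polynomial \eqref{P}. For $0\le x\le 1$, the number $P_U(x)$ is the probability of $U$ when the coordinates are independent and each is $0$ with probability $x$. So $P_U$ depends only on $U$, is additive in $U$, and is permutation-invariant. Hence $\mu(U)=L(P_U)$ is a permutation-invariant integer-valued charge. If $U\neq\emptyset$, then some $w_j$ is nonzero, and $\mu(U)\ne0$ by (a).
\end{proof}

\section{Comparison with the original proof}\label{compare}

The plan of bounding the $b_k$ in terms of $s$ alone, so that $b_sp_s$ dominates the sum, is that of \cite{KB}. There it takes five lemmas. The $b_k$ are introduced as coordinates in a dual basis (Lemma 3.3). A first use of the growth condition reduces to the case $s\le\frac1{100}(\log t)^{1/5}$ (Lemma 3.2). In that range, estimates for binomial coefficients show that certain values of $R(x)=\sum b_kx^k$ are close to ratios $w_j/\binom tj$, with an error that itself depends on the $b_k$ (Lemma 3.5). A lower bound for the least eigenvalue of a quadratic form (Lemma 3.6) then absorbs the error and bounds the $b_k$ (Lemma 3.4).

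The simplification comes from noticing that $R$ is \emph{exactly} the polynomial \eqref{P}. Its values on $[0,1]$ are therefore probabilities. Nothing has to be approximated, and $s$ never has to be compared with $t$.

The polynomials $P_U$ themselves are well known. They are called \emph{partition polynomials} in work on homeomorphisms of Bernoulli measures \cite{DMY,Y}. Bounding coefficients by interpolation is classical.

\section{The optimal growth factor}\label{sharp}

\begin{theorem}\label{opt}
\textup{(i)} Theorem~\ref{main}\textup{(a)} holds with $f(k)=4^k$.

\textup{(ii)} It fails for every positive function $f$ such that $f(s)<4^{s-3}$ for some $s\ge3$.
\end{theorem}

A remark at the end of \cite[Section 3]{KB}, citing \cite[Proposition 14]{GB}, says that $f(k)=c^k$ is impossible for every constant $c$. Theorem~\ref{main} shows that this remark is incorrect as stated. Note that $f(k)=c^k$ forces $|p_k|\ge c^{k(k+1)/2}$, so our results do not conflict with any obstruction to the $p_k$ themselves growing only exponentially.

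We use the Chebyshev polynomials $T_k\in\Z[x]$, defined by $T_k(\cos\theta)=\cos k\theta$. For $k\ge1$, the polynomial $T_k$ has degree $k$ and leading coefficient $2^{k-1}$, and all its roots lie in $[-1,1]$.

\begin{proof}[Proof of \textup{(i)}]
Keep $L$, $P$, $s$ and $b_k$ as in Section~\ref{proof}. As before, we may assume $s\ge1$. Put $Q_0=1$ and $Q_k(x)=2\cdot4^{-k}\,T_k(2x-1)$ for $k\ge1$. Each $Q_k$ is monic of degree $k$ with all its roots in $[0,1]$, so its coefficients are at most $2^k$ in absolute value. By \eqref{growth} with $f(k)=4^k$,
\begin{equation}\label{LQ}
|L(Q_k)-p_k|\le2^k\sum_{i<k}|p_i|\le\tfrac12|p_k|\qquad(k\ge0).
\end{equation}
Write $P=\sum_{k=0}^s a_kQ_k$, so that $|a_s|=|b_s|\ge1$. Then
\[
P\Bigl(\frac{1+\cos\theta}2\Bigr)=a_0+2\sum_{k=1}^s4^{-k}a_k\cos k\theta .
\]
The left side lies in $[0,1]$. Multiplying by $\cos k\theta$ and averaging over $[0,\pi]$ gives $|a_k|\le4^k$ for $0\le k\le s$. With \eqref{LQ} and \eqref{growth}, this yields
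\[
|L(P)|\ge\tfrac12|p_s|-\tfrac32\cdot4^{s-1}\sum_{k<s}|p_k|>0. \qedhere
\]
\end{proof}

For (ii) we need the following known fact \cite{DMY}, which rests on a positivity theorem of Hausdorff \cite{H}. We include the standard proof.

\begin{lemma}\label{partition}
If $P\in\Z[x]$ and $0<P<1$ on $(0,1)$, then $P$ has the form \eqref{P} for some $t$ and some integers $w_j$ with $0\le w_j\le\binom tj$.
\end{lemma}

\begin{proof}
Fix $F=\sum_i c_ix^i\in\Z[x]$ and let $t\ge\deg F$. Expanding $x^i(x+(1-x))^{t-i}$ shows that the $j$th coordinate of $F$ in the basis $\bigl(x^j(1-x)^{t-j}\bigr)_{0\le j\le t}$ is the integer
\begin{align*}
\sum_i c_i\binom{t-i}{j-i}
&=\binom tj\sum_i c_i\,\frac{j(j-1)\cdots(j-i+1)}{t(t-1)\cdots(t-i+1)}\\
&=\binom tj\bigl(F(j/t)+O(1/t)\bigr),
\end{align*}
uniformly in $j$ as $t\to\infty$. So if $F>0$ on $[0,1]$, all coordinates are nonnegative for all large $t$. The same holds if $F>0$ only on $(0,1)$, as we see by first factoring out powers of $x$ and $1-x$. Apply this to $P$ and $1-P$, whose coordinates are $w_j$ and $\binom tj-w_j$.
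\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}\textup{(ii)}]
Let
\[
P(x)=x^s+(1-x)\,\frac{1+T_{s-2}(2x-1)}2=\sum_{k=0}^s b_kx^k .
\]
The $b_k$ are integers, because $T_{s-2}(2x-1)\equiv T_{s-2}(1)=1$ modulo $2\Z[x]$. We have $b_s=1$ and $b_{s-1}=-4^{s-3}$. For $0<x<1$,
\[
0<x^s\le P(x)\le x^s+1-x<1 .
\]
By Lemma~\ref{partition}, it suffices to find integers $p_k$ satisfying \eqref{growth} with $L(P)=0$.

Fix $p_0,\dots,p_{s-2}$ satisfying \eqref{growth} up to index $s-2$. For a large integer $N$, put $p_{s-1}=N$ and $p_s=-\sum_{k<s}b_kp_k$, so that $L(P)=0$. As $N\to\infty$,
\[
\frac{|p_s|}{\sum_{k<s}|p_k|}\longrightarrow4^{s-3}>f(s).
\]
So \eqref{growth} also holds at $k=s-1$ and $k=s$ once $N$ is large. Finally, choose $p_{s+1},p_{s+2},\dots$ in turn to satisfy \eqref{growth}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DMY}
R. Dougherty, R. D. Mauldin and A. Yingst,
\emph{On homeomorphic Bernoulli measures on the Cantor space},
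Trans. Amer. Math. Soc. \textbf{359} (2007), 6155--6166.

\bibitem{GB}
R. G\"obel and K. P. S. Bhaskara Rao,
\emph{Strictly nonzero charges},
Rocky Mountain J. Math. \textbf{32} (2002).
Its results are quoted here as reported in \cite{KB}.

\bibitem{H}
F. Hausdorff,
\emph{Summationsmethoden und Momentfolgen. I},
Math. Z. \textbf{9} (1921), 74--109.

\bibitem{KB}
S. Kopparty and K. P. S. Bhaskara Rao,
\emph{On strictly nonzero integer-valued charges},
Proc. Amer. Math. Soc. \textbf{146} (2018), 3777--3789.
Numbering and quoted statements refer to arXiv:1608.01173.

\bibitem{Y}
A. Yingst,
\emph{A characterization of partition polynomials and good Bernoulli trial measures in many symbols},
Colloq. Math. \textbf{135} (2014), 263--293.

\end{thebibliography}

\end{document}
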